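\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black]{hyperref}

\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Derivation of the Nonlinear Klein--Gordon Equation from the
$\phi^4$ Quantum Field in Two and Three Space Dimensions}
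\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the cubic Klein--Gordon equation from the real time dynamics of
the Wick ordered $\phi^4$ quantum field on the torus $\mathbb T^d$,
$d=2,3$, in the joint limit in which $\hbar\to0$ and the ultraviolet cutoff
$\Lambda$ is removed. The only relation required between the two parameters
is $\hbar\Lambda\to0$ for $d=3$ and $\hbar\log\Lambda\to0$ for $d=2$.
The result holds for all times and all classical solutions of finite energy.
The initial states must have bounded energy above the ground state and a
small energy variance. Displaced ground states are of this kind, and for them
we obtain a rate of convergence. The proof transfers the energy variance
method of Jeblick, Leopold and Pickl from Bose gases to quantum fields, and
combines it with a stability estimate relative to the interacting vacuum.
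\end{abstract}

\tableofcontents

\section{Introduction}

A quantum field should obey the classical field equation when its action is
large compared with Planck's constant. Hepp \cite{hepp} proved this in 1974
for self-interacting scalar fields in one space dimension. In two and three
space dimensions the interaction has to be regularized by an ultraviolet
cutoff, and one has to ask whether the classical equation survives when the
cutoff is removed. This paper treats that question for the quartic
interaction.

We begin with the model. Let $d\in\{2,3\}$, give
$\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ the normalized Lebesgue measure, and
put $\omega=\sqrt{1-\Delta}$, $\omega_k=\sqrt{1+|k|^2}$. Let $\Pi_R$ project
onto the Fourier modes with $|k|_\infty\le R$. For $\Lambda\ge2$ the
configuration space of the field is the Euclidean space
$X=\Pi_\Lambda L^2(\mathbb T^d,\mathbb R)$, and a state is a unit vector
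$\Psi\in L^2(X,\mathbb C)$. The field $\phi\in X$ acts by multiplication and
its momentum is $p=-i\hbar\nabla_\phi$. The state evolves according to
\begin{equation}\label{schroe}
 i\hbar\,\partial_t\Psi_t=H\Psi_t,\qquad H=H_0+V(\phi),
\end{equation}
where, for a fixed $\lambda>0$,
\[
 H_0=\tfrac12\|p\|_2^2+\tfrac12\|\omega\phi\|_2^2
      -\tfrac\hbar2\sum_{|k|_\infty\le\Lambda}\omega_k,
 \qquad V(\phi)=\frac\lambda4\int_{\mathbb T^d}\wick{\phi^4}.
\]
The Wick powers are $\wick{\phi^2}=\phi^2-c_\Lambda$,
$\wick{\phi^3}=\phi^3-3c_\Lambda\phi$ and
$\wick{\phi^4}=\phi^4-6c_\Lambda\phi^2+3c_\Lambda^2$, with
$c_\Lambda=\frac\hbar2\sum_{|k|_\infty\le\Lambda}\omega_k^{-1}$. We write
$\Omega_0$ for the ground state of $H_0$, the Fock vacuum, and $E_0$ for the
lowest eigenvalue of $H$.

Our aim is to show that $\phi$ and $p$ concentrate on the solution
$(u_t,\dot u_t)$ of
\begin{equation}\label{nlkg}
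 \ddot u_t+(1-\Delta)u_t+\lambda u_t^3=0 ,
\end{equation}
an equation without cutoff. The small parameter of the problem is
\begin{equation}\label{eps}
 \eps=\hbar\sigma,\qquad
 \sigma=\sum_{|k|_\infty\le\Lambda}\omega_k^{-2}\asymp
 \begin{cases}\log\Lambda,&d=2,\\ \Lambda,&d=3.\end{cases}
\end{equation}
The condition $\eps\to0$ does not make the quantum fluctuations small.
The variance $c_\Lambda\asymp\hbar\Lambda^{d-1}$ of $\phi(x)$ in the Fock
vacuum may diverge, and $\wick{\phi^4}=(\phi^2-3c_\Lambda)^2-6c_\Lambda^2$ is
then a double well of diverging depth. Second order perturbation theory gives
$E_0\approx-\mathrm{const}\cdot\hbar^3\Lambda^{3d-5}$, which may also dwarf the
classical energy. One therefore cannot expect $\Psi_t$ to be close in norm to a
Gaussian state, as it is in Hepp's method.

We follow instead the classical proof of uniqueness for \eqref{nlkg}, see
\cite{lions}. It measures the distance of two solutions in $L^2\times H^{-1}$
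and uses
\begin{equation}\label{classical}
 \|\phi^3-u^3\|_{H^{-1}}\le C\,\|\phi-u\|_2\,
 \big(\|\phi\|_{H^1}^2+\|u\|_{H^1}^2\big).
\end{equation}
In a quantum state the right side becomes a correlation between the distance
from $u$ and the energy, and conservation of the mean energy does not control
such a correlation. Jeblick and Pickl \cite{jp} faced a product of this type in
their derivation of the two dimensional focusing NLS equation. Building on
Leopold and Pickl \cite{lp}, they added the variance of the energy to the
counting functional of \cite{pickl}. If the variance is small, the Hamiltonian
can be replaced by a number inside the correlation. This is the idea we use,
and Lemma \ref{variance} is our version of their estimate.

Two further ingredients are needed. First, there is no particle to single out,
so we replace the projection onto the excited particles by a bounded function
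of a harmonic oscillator centered at $(u_t,\dot u_t)$. Second, \cite{jp} assumes
stability of the second kind. Its analogue here is that $H-E_0$ controls the low
modes of the field and the renormalized force, uniformly in $\hbar$ and
$\Lambda$. We prove this in Lemma \ref{stability} with the variational formula of
Bou\'e and Dupuis \cite{bd} and the shift introduced for the Euclidean
$\Phi^4_3$ measure by Barashkov and Gubinelli \cite{bg}. The divergent part of
$E_0$ cancels in this argument and is never computed.

Hepp's theorem was extended by Donald \cite{donald} and by Ammari and Zerzeri
\cite{az}, and expansions to all orders were obtained recently in \cite{amz}.
These works concern one space dimension or interactions with a fixed cutoff.
For fields coupled to nonrelativistic particles, the classical limit is known
without cutoff in the Nelson model \cite{af}. In the Pauli--Fierz model it is
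known for extended charges \cite{fl,jl,lp}; the error bound of \cite{lp} grows
like $\exp(C\Lambda^4)$. The $\phi^4$ Hamiltonian for $d=2$ was shown to be
bounded below after renormalization by Glimm and Jaffe \cite{gj}, and the
semiclassical behavior of the Euclidean measure is studied in \cite{km}. For
$d=3$ the triviality theorem of \cite{adc} indicates that no interacting theory
remains at fixed $\hbar$ as $\Lambda\to\infty$, so that a joint limit is the
natural formulation. To our knowledge, no derivation of \eqref{nlkg} from
\eqref{schroe} with a polynomially or exponentially growing cutoff was
available in either dimension.

\section{Main result}

The scalar products of $L^2(\mathbb T^d)$ and $L^2(X)$ are
$\langle\cdot,\cdot\rangle$ and $\laa\cdot,\cdot\raa$. A norm without index is
that of $L^2(X)$, and $\|f\|_{H^s}=\|\omega^sf\|_2$. The letter $C$ stands for
constants that depend only on $\lambda$ and on the number $M\ge1$ below. All
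limits are taken as $\hbar\to0$, with $\Lambda$ and $\Psi_0$ depending on
$\hbar$. We set
\[
 \cH=H-E_0+1\ge1,\qquad
 \cW(f,g)=e^{i\langle f,\phi\rangle+i\langle g,p\rangle}\quad(f,g\in X).
\]
We say that a family of states $\Psi$ \emph{converges to} $(u,u')$ if
\[
 \big\|\big(\cW(f,g)-e^{i\langle f,u\rangle+i\langle g,u'\rangle}\big)\Psi\big\|\to0
\]
for all real trigonometric polynomials $f,g$. In the language of \cite{an},
its Wigner measure is the point mass at $(u,u')$.

Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\Lambda\to\infty$ and $\eps\to0$.
\item[(A2)] $u_0,\dot u_0$ are real, and $\|u_0\|_{H^1}+\|\dot u_0\|_2\le M$.
\item[(A3)] $\Psi_0\in\mathcal D(\cH^{1/2})$, $\|\Psi_0\|=1$, and for some
$\theta=\theta(\hbar)\in[1,M]$
\[
 \Var_\theta(\Psi_0):=\big\|\cH^{-1/2}(\cH-\theta)\Psi_0\big\|^2\to0 .
\]
\item[(A4)] $\Psi_0$ converges to $(u_0,\dot u_0)$.
\end{itemize}

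\begin{remark}
\begin{enumerate}
\item Under (A2), equation \eqref{nlkg} has a unique global solution with
$(u,\dot u)\in C(\mathbb R,H^1\times L^2)$, and its energy is conserved
\cite{segal}. In particular $\|u_t\|_{H^1}\le C$.
\item For $\theta=\laa\Psi_0,\cH\Psi_0\raa$, the quantity $\Var_\theta(\Psi_0)$ is at
most the ordinary variance of $H$. The factor $\cH^{-1/2}$ allows us to verify
(A3) with quadratic form estimates alone.
\item We do not assume that $\theta-1$ is close to the classical energy of
$(u_0,\dot u_0)$. The state may carry additional energy of order one at high
frequencies.
\end{enumerate}
\end{remark}

\begin{theorem}\label{theo}
Let $\Psi_t$ and $u_t$ solve \eqref{schroe} and \eqref{nlkg}.
\begin{enumerate}
\item (Propagation of convergence) Assume (A1)--(A4). Then $\Psi_t$ converges to
$(u_t,\dot u_t)$ for every $t\in\mathbb R$.
\item (Displaced vacua) Assume (A1) and (A2). Put
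$\kappa=\min(\Lambda,\eps^{-1/12})$ and
\[
 \Psi_0(\phi)=e^{i\langle\Pi_\kappa\dot u_0,\phi\rangle/\hbar}\,
 \Omega(\phi-\Pi_\kappa u_0).
\]
Here either $\Omega$ is the ground state of $H$ and $\rho:=0$, or
$\Omega=\Omega_0$ and we assume that $\rho:=\hbar^3\Lambda^{3d-5}\to0$. Then
(A3), with a larger $M$, and (A4) hold. Moreover, for small $\hbar$, all
$t\in\mathbb R$ and all $f,g\in\Pi_\kappa X$,
\begin{align}
 \big\|\big(\cW(f,g)-e^{i\langle f,u_t\rangle+i\langle g,\dot u_t\rangle}\big)\Psi_t\big\|^2
 &\le Ce^{C|t|}\big(1+\|f\|_2^2+\|g\|_{H^1}^2\big)(\kappa^{-1}+\rho),
 \label{rate1}\\
 \int_X\|\Pi_\kappa\phi-u_t\|_2^2\,|\Psi_t(\phi)|^2\,d\phi
 &\le Ce^{C|t|}(\kappa^{-1}+\rho).\label{rate2}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For the displaced ground state, the errors are bounded by a positive power
of $\hbar$ if $d=3$ and $\Lambda=\hbar^{-\gamma}$, or if $d=2$ and
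$\Lambda=\exp(\hbar^{-\gamma})$, for any $0<\gamma<1$. They stay small up to times
of order $|\log\hbar|$.
\item For $d=3$, second order perturbation theory shifts the squared mass by a
multiple of $\lambda^2\hbar^2\Lambda^2$. We thus expect that the condition
$\hbar\Lambda\to0$ cannot be weakened for the Hamiltonian \eqref{schroe}. We do not
prove this.
\item For $d=2$, the mass counterterm of the renormalized theory is of order
$\hbar^2\log\Lambda$. It vanishes under (A1), and we have left it out of $H$. The
theorem does not cover the iterated limit in which first $\Lambda\to\infty$, with
that counterterm, and then $\hbar\to0$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{theo} (a)}

\begin{notation}
\begin{enumerate}
\item From now on $\eps$ is smaller than a constant depending on $\lambda$ and $M$,
and
\[
 L=\eps^{-1/6},\qquad 1\le\kappa\le\min(\Lambda,\eps^{-1/12}).
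\]
Thus $\kappa^2\le L$ and $\hbar\le\eps$. No constant depends on $\kappa$.
\item We write $\phi_R=\Pi_R\phi$ and $\cE(K)=\|K\|_{H^1}^2+\|K\|_4^4$. We use that
$\Pi_R$ is bounded on $L^4$ uniformly in $R$, and the embeddings
$H^{1/2}\subset L^3$, $H^1\subset L^6$, $L^{6/5}\subset H^{-1}$.
\item $e_1,\dots,e_n$ is the orthonormal basis of $\Pi_\kappa X$ formed by $1$,
$\sqrt2\cos(k\cdot x)$, $\sqrt2\sin(k\cdot x)$, and $\omega e_j=\omega_je_j$. Note that
$n\le C\kappa^3$.
\item $H$ is a Schr\"odinger operator in finitely many variables whose potential is
a quartic polynomial with positive definite leading part. Hence the Schwartz space
$\mathcal S(X)$ is a form core, contains the ground state, and is invariant under
$e^{-itH/\hbar}$. Operator identities are meant on $\mathcal S(X)$ and inequalities
in the sense of forms. If $S$ is symmetric and $\pm S\le P$, then
$|\laa\chi,S\chi'\raa|\le\|P^{1/2}\chi\|\,\|P^{1/2}\chi'\|$.
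\end{enumerate}
\end{notation}

The following operator $q$ takes the place of the projection onto the excited
particles in \cite{jp,pickl}.

\begin{definition}
For $(u,u')\in H^1\times L^2$ and $1\le j\le n$ let
\[
 z_j=\langle e_j,\phi-u\rangle,\qquad z_{n+j}=\omega_j^{-1}\langle e_j,p-u'\rangle,
 \qquad A=\sum_{j=1}^{2n}z_j^2,\qquad q=\frac A{1+A}.
\]
For a state $\Psi$ we set $\Phi=(1+A)^{-1}\Psi$ and
\[
 \alpha=\laa\Psi,q\Psi\raa+\Var_\theta(\Psi).
\]
We write $\alpha(t)$ when $(\Psi,u,u')=(\Psi_t,u_t,\dot u_t)$.
\end{definition}

The operator $A$ is the squared distance in $L^2\times H^{-1}$ between the low
modes of $(\phi,p)$ and those of $(u,u')$. It is a displaced harmonic oscillator,
so $(1+A)^{-1}$ preserves $\mathcal S(X)$. Note that $\Psi=\Phi+q\Psi$ and
$A\Phi=q\Psi$.

\begin{lemma}\label{equiv}
\begin{enumerate}
\item For $f,g\in\Pi_\kappa X$,
\[
 \big\|\big(\cW(f,g)-e^{i\langle f,u\rangle+i\langle g,u'\rangle}\big)\Psi\big\|^2
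 \le C\big(1+\|f\|_2^2+\|g\|_{H^1}^2\big)\laa\Psi,q\Psi\raa .
\]
\item If $\kappa$ is fixed and $\Psi$ converges to $(u,u')$, then
$\laa\Psi,q\Psi\raa\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $\ell=\langle f,\phi-u\rangle+\langle g,p-u'\rangle=\sum_jb_jz_j$, where
$|b|^2=\|f\|_2^2+\|g\|_{H^1}^2$. Then
\[
 \|(e^{i\ell}-1)\Psi\|\le\|\ell\Phi\|+2\|q\Psi\|
 \le|b|\,\laa\Phi,A\Phi\raa^{1/2}+2\|q\Psi\| ,
\]
and $A(1+A)^{-2}+q^2=q$.

(b) By Mehler's formula, $e^{-sA}$ equals
$\prod_{j\le n}\cosh(s\hbar/\omega_j)^{-1}$ times the average of
$\exp(i\sum_jb_jz_j)$ over independent centered Gaussians $b_j$, where $b_j$ and
$b_{n+j}$ have variance $2(\omega_j/\hbar)\tanh(s\hbar/\omega_j)$. For fixed $s>0$ the
law of $b$ converges in total variation. Hence $\laa\Psi,e^{-sA}\Psi\raa\to1$ by
dominated convergence. Now use $q=\int_0^\infty e^{-s}(1-e^{-sA})\,ds$.
\end{proof}

\begin{lemma}\label{derivative}
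Let $\Psi_0\in\mathcal S(X)$ and
$F_j=\omega_j^{-1}\langle e_j,\wick{\phi^3}-u_t^3\rangle$. Then
\[
 \frac{d}{dt}\alpha(t)=-2\lambda\,\Re\sum_{j=1}^n\laa z_{n+j}\Phi_t,F_j\Phi_t\raa .
\]
\end{lemma}

\begin{proof}
The variance is conserved. Let $\mathbf D=\partial_t+\frac i\hbar[H,\cdot\,]$. By
\eqref{nlkg} and the commutation relations,
$\mathbf Dz_j=\omega_jz_{n+j}$ and $\mathbf Dz_{n+j}=-\omega_jz_j-\lambda F_j$ for
$j\le n$. The linear terms cancel in $\mathbf DA$, so that
$\mathbf DA=-\lambda\sum_{j\le n}(z_{n+j}F_j+F_jz_{n+j})$. Finally,
$\mathbf Dq=(1+A)^{-1}(\mathbf DA)(1+A)^{-1}$.
\end{proof}

\begin{lemma}\label{gronwall}
Assume (A2), let $\theta\in[1,M]$, and let $\Psi_0\in\mathcal D(\cH^{1/2})$ be a
state. Then, for all $t\in\mathbb R$,
\[
 \alpha(t)\le Ce^{C|t|}\big(\alpha(0)+\kappa^{-1}\big).
\]
\end{lemma}

We prove this in Section \ref{secgronwall}, and first draw the conclusion.

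\begin{proof}[Proof of Theorem \ref{theo} (a)]
Fix $f,g$, and fix $\kappa$ larger than their degrees. By (A1) this $\kappa$ is
admissible for small $\hbar$. By (A3), (A4) and Lemma \ref{equiv} (b) we have
$\alpha(0)\to0$. Lemmas \ref{gronwall} and \ref{equiv} (a) give
\[
 \limsup_{\hbar\to0}
 \big\|\big(\cW(f,g)-e^{i\langle f,u_t\rangle+i\langle g,\dot u_t\rangle}\big)\Psi_t\big\|^2
 \le Ce^{C|t|}\big(1+\|f\|_2^2+\|g\|_{H^1}^2\big)\kappa^{-1}.
\]
The left side does not depend on $\kappa$, so it is zero.
\end{proof}

\subsection{Energy estimates}

The first lemma plays the role of stability of the second kind. It is proved in
Section \ref{secstability}.

\begin{lemma}\label{stability}
The following operator inequalities hold.
\begin{enumerate}
\item $\cE(\phi_L)\le C(H-E_0+\eps^{1/4})$.
\item If $w\in X$ and $\|w\|_{H^1}\le M$, then
\[
 \pm\int w^2\wick{\phi^2}\le C(H-E_0+\eps^{1/4}),\qquad
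 \pm\int w\,\wick{\phi^3}\le C(H-E_0+\eps^{1/4}).
\]
\item If $w\in X$, $\|w\|_{H^1}\le1$ and $\|w\|_\infty\le2$, then
\[
 \pm\int w\,\big(\wick{\phi^3}-\phi_L^3\big)\le CL^{-1}\cH .
\]
\end{enumerate}
\end{lemma}

The second lemma bounds the product of distance and energy by the counting
functional. It corresponds to the estimate of $\|q_2\nabla_1\Psi\|$ in \cite{jp}.

\begin{lemma}\label{variance}
Let $\Psi\in\mathcal S(X)$ be a state with $\Var_\theta(\Psi)\le1$, and put
$D=\sum_{j=1}^{2n}\|\cH^{1/2}z_j\Phi\|^2$. Then $\|\cH^{1/2}\Phi\|\le C$ and
\[
 D+\|\cH^{1/2}q\Psi\|^2\le C\big(\alpha+\hbar^2\kappa^3\big).
\]
\end{lemma}

\begin{proof}
A direct computation gives
\[
 J:=-\frac12\sum_{j=1}^{2n}[z_j,[z_j,H]]
 =\hbar^2n+\frac{3\lambda\hbar^2}2\sum_{j=1}^n\int(e_j/\omega_j)^2\,\wick{\phi^2}.
\]
Since $\|e_j/\omega_j\|_{H^1}=1$, Lemma \ref{stability} (b) yields
$\pm J\le C\hbar^2\kappa^3\cH$. Expanding the double commutators, we find for
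$\chi\in\mathcal S(X)$ and $a\in\mathbb R$
\begin{equation}\label{ims}
 \sum_{j=1}^{2n}\laa z_j\chi,(H-a)z_j\chi\raa
 =\Re\laa A\chi,(H-a)\chi\raa+\laa\chi,J\chi\raa .
\end{equation}
Take $a=E_0-1$ and $\chi=\Phi=\Psi-q\Psi$. As $A\Phi=q\Psi$, this reads
\begin{equation}\label{identity}
 D+\|\cH^{1/2}q\Psi\|^2=\Re\laa q\Psi,\cH\Psi\raa+\laa\Phi,J\Phi\raa .
\end{equation}
In the first term on the right we replace $\cH$ by the number $\theta$:
\begin{align*}
 \Re\laa q\Psi,\cH\Psi\raa
 &=\theta\laa\Psi,q\Psi\raa+\Re\laa\cH^{1/2}q\Psi,\cH^{-1/2}(\cH-\theta)\Psi\raa\\
 &\le M\laa\Psi,q\Psi\raa+\tfrac14\|\cH^{1/2}q\Psi\|^2+\Var_\theta(\Psi).
\end{align*}
Furthermore, $\|\cH^{1/2}\Psi\|\le\Var_\theta(\Psi)^{1/2}+\theta\le1+M$, and so
\begin{equation}\label{Phi}
 \|\cH^{1/2}\Phi\|^2\le C+2\|\cH^{1/2}q\Psi\|^2 .
\end{equation}
Since $\hbar^2\kappa^3\le\eps^{7/4}$ is small, it follows that
$\laa\Phi,J\Phi\raa\le C\hbar^2\kappa^3+\frac14\|\cH^{1/2}q\Psi\|^2$. Inserting both
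estimates in \eqref{identity} proves the second claim. The first follows from it
by \eqref{Phi}, because $\alpha\le2$.
\end{proof}

\subsection{Proof of Lemma \ref{gronwall}}\label{secgronwall}

Both sides of the claim are continuous in the form norm of $\Psi_0$, so we may take
$\Psi_0\in\mathcal S(X)$. If $\Var_\theta(\Psi_0)>1$, then
$\alpha(t)\le2\alpha(0)$. Otherwise Lemma \ref{variance} applies at all times. We
drop the index $t$ and split $F_j=F_j'+F_j''$, where
\[
 F_j'=\omega_j^{-1}\langle e_j,\wick{\phi^3}-\phi_L^3\rangle,\qquad
 F_j''=\omega_j^{-1}\langle e_j,\phi_L^3-u^3\rangle .
\]

For the first part we use Lemma \ref{stability} (c) with $w=e_j/\omega_j$. As
$\kappa^2\le L$,
\begin{equation}\label{first}
 \sum_{j=1}^n|\laa z_{n+j}\Phi,F_j'\Phi\raa|
 \le CL^{-1}n^{1/2}D^{1/2}\|\cH^{1/2}\Phi\|\le C\kappa^{-1/2}D^{1/2}.
\end{equation}

The second part is estimated pointwise on $X$. We have
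$(\sum_j|F_j''|^2)^{1/2}\le\|\phi_L^3-u^3\|_{H^{-1}}\le C\|\phi_L^3-u^3\|_{6/5}$.
By the H\"older and Sobolev inequalities,
\begin{align*}
 \|\phi_L^3-\phi_\kappa^3\|_{6/5}
 &\le C\|\phi_L-\phi_\kappa\|_3\|\phi_L\|_4^2\le C\kappa^{-1/2}\cE(\phi_L),\\
 \|\phi_\kappa^3-u^3\|_{6/5}
 &\le C\|\phi_\kappa-u\|_2\big(\|\phi_\kappa\|_6^2+\|u\|_6^2\big)
 \le C\big(\|\phi_\kappa-\Pi_\kappa u\|_2+\kappa^{-1}\big)\big(1+\cE(\phi_L)\big).
\end{align*}
Let $\Xi=(\sum_{j\le2n}|z_j\Phi|^2)^{1/2}$, a function on $X$. It satisfies
$\|\phi_\kappa-\Pi_\kappa u\|_2\,|\Phi|\le\Xi$. Since $1+\cE(\phi_L)\le C\cH$ by
Lemma \ref{stability} (a), we obtain
\begin{equation}\label{second}
 \sum_{j=1}^n|\laa z_{n+j}\Phi,F_j''\Phi\raa|
 \le C\int_X\big(1+\cE(\phi_L)\big)\big(\Xi^2+\kappa^{-1/2}\,\Xi\,|\Phi|\big)\,d\phi
 \le C\big(D+\kappa^{-1/2}D^{1/2}\big).
\end{equation}

Lemma \ref{derivative}, \eqref{first}, \eqref{second} and Lemma \ref{variance} give
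\[
 \Big|\frac{d}{dt}\alpha\Big|\le C(D+\kappa^{-1})\le C(\alpha+\kappa^{-1}),
\]
where we used $\hbar^2\kappa^3\le\kappa^{-1}$. Gr\"onwall's inequality completes the
proof. \qed

\subsection{Proof of Lemma \ref{stability}}\label{secstability}

We first express ground state energies as a control problem. Let $T>0$, let $B$ be
a standard Brownian motion in $X$ on $(-\infty,T]$, and let $\mathcal F_s$ be
generated by its increments up to time $s$. For an adapted $X$-valued process $v$
put
\[
 \eta_t=\sqrt\hbar\int_{-\infty}^te^{-(t-s)\omega}\,dB_s,\qquad
 Z_t^v=\int_{-\infty}^te^{-(t-s)\omega}v_s\,ds .
\]
Then $\eta$ is the stationary Ornstein--Uhlenbeck process with law
$\Omega_0^2\,d\phi$ and generator $-\hbar^{-1}\Omega_0^{-1}H_0\Omega_0$. Young's
inequality in each Fourier mode gives
\begin{equation}\label{young}
 \int_0^T\|Z_t^v\|_{H^1}^2\,dt\le\int_{-\infty}^T\|v_s\|_2^2\,ds .
\end{equation}

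Let $G:X\to\mathbb R$ be continuous, bounded below and of polynomial growth. By the
Feynman--Kac formula,
$\laa\Omega_0,e^{-T(H_0+G)/\hbar}\Omega_0\raa=\E\exp(-\hbar^{-1}\int_0^TG(\eta_t)\,dt)$.
The Bou\'e--Dupuis formula states that
\[
 -\log\E\,e^{-F(B)}=\inf_{v\ \mathrm{adapted}}
 \E\Big[F\Big(B+\int^{\,\cdot}v_s\,ds\Big)+\frac12\int\|v_s\|_2^2\,ds\Big]
\]
for every measurable $F$ with $F(B),e^{-F(B)}\in L^2$; see \cite{bd}, and
\cite{bg,ustunel} for unbounded $F$. The time change $s\mapsto e^s$ reduces our
half-line to a bounded interval. The ground state of $H_0+G$ is positive, hence not
orthogonal to $\Omega_0$. Rescaling $v$ by $\sqrt\hbar$, we conclude that
\begin{equation}\label{control}
\begin{split}
 \inf\mathrm{spec}(H_0+G)&=\lim_{T\to\infty}\frac1T\inf_v\mathcal C_T(G,v),\\
 \mathcal C_T(G,v)&=\E\Big[\int_0^TG(\eta_t+Z_t^v)\,dt
 +\frac12\int_{-\infty}^T\|v_s\|_2^2\,ds\Big].
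\end{split}
\end{equation}

As in \cite{bg}, we remove the most singular term of $V(\eta+Z^v)$ by shifting $v$.
Define the adapted process
\[
 Y_s=\int_{\max(s,0)}^Te^{-(t-s)\omega}\,\Pi_\Lambda
 \E\big[\wick{\eta_t^3}\,\big|\,\mathcal F_s\big]\,dt .
\]
By Fubini's theorem, every square integrable adapted $v$ satisfies
\begin{equation}\label{duality}
 \E\int_0^T\langle\wick{\eta_t^3},Z_t^v\rangle\,dt
 =\E\int_{-\infty}^T\langle Y_s,v_s\rangle\,ds .
\end{equation}
Put $\Theta_t=-\lambda Z_t^Y$ and $\xi_t=\eta_t+\Theta_t$, and for $K\in X$
\[
 \cR_t(K)=\int_{\mathbb T^d}\Big(\big(\wick{\xi_t^3}-\wick{\eta_t^3}\big)K
 +\tfrac32\,\wick{\xi_t^2}K^2+\xi_tK^3\Big).
\]
All Wick powers here are the polynomials defined in the introduction, with the
constant $c_\Lambda$. Below, a \emph{random field} is any $X$-valued random variable
$K$ with $\E\,\cE(K)<\infty$. It may depend on $B$ in an arbitrary way.

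\begin{lemma}\label{noise}
Uniformly in $T$ and $t\in[0,T]$, we have $\E\|\Theta_t\|_2^2\le C\eps^3$, and for
every random field $K$
\[
 \E|\cR_t(K)|\le C\eps^{1/4}\big(\E\,\cE(K)+1\big).
\]
The last bound also holds if $\xi_t$ is replaced by $\eta_t$ in the definition of
$\cR_t$.
\end{lemma}

This is a computation with Gaussian variables, carried out in Appendix
\ref{appnoise}. It reduces operator inequalities to estimates on expectations.

\begin{lemma}\label{transfer}
Let $U:X\to\mathbb R$ be continuous with at most quartic growth, and let $b\ge0$.
Suppose that $\E\,U(\xi_t+K)\le\E\,\cE(K)+b$ for all $T$, all $t\in[0,T]$ and all random
fields $K$. Then
\[
 U(\phi)\le C(H-E_0+\eps^{1/4})+b .
\]
\end{lemma}

\begin{proof}
Let $c_0=\min(\frac12,\frac\lambda4)$ and $G=V-\frac{c_0}2\min(U,l)$ with $l>0$. Let $v$
have finite cost $\mathcal C_T(G,v)$. Put $\tilde v=v+\lambda Y$ and
$K_t=Z_t^{\tilde v}$, so that $\eta_t+Z_t^v=\xi_t+K_t$. Since $V$ grows quartically,
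$\int_0^T\E\,\cE(K_t)\,dt<\infty$. Taylor expansion gives
\[
 V(\xi_t+K_t)=V(\xi_t)+\lambda\langle\wick{\eta_t^3},K_t\rangle+\lambda\cR_t(K_t)
 +\tfrac\lambda4\|K_t\|_4^4 .
\]
By \eqref{duality} for $\tilde v$, the second term cancels the cross term in
$\frac12\|\tilde v-\lambda Y\|_2^2$. Hence
\[
 \mathcal C_T(V,v)=\mathcal C_T(V,-\lambda Y)
 +\E\Big[\frac12\int_{-\infty}^T\|\tilde v_s\|_2^2\,ds
 +\int_0^T\Big(\frac\lambda4\|K_t\|_4^4+\lambda\cR_t(K_t)\Big)dt\Big].
\]
Using \eqref{young}, Lemma \ref{noise} and the hypothesis, we find
\[
 \mathcal C_T(G,v)\ge\mathcal C_T(V,-\lambda Y)
 +\Big(\frac{c_0}2-C\eps^{1/4}\Big)\int_0^T\E\,\cE(K_t)\,dt
 -T\Big(C\eps^{1/4}+\frac{c_0}2b\Big).
\]
The middle term is nonnegative for small $\eps$, and
$\mathcal C_T(V,-\lambda Y)\ge\inf_v\mathcal C_T(V,v)$. Applying \eqref{control} to $G$
and to $V$ gives
\[
 H-\tfrac{c_0}2\min(U,l)\ge E_0-C\eps^{1/4}-\tfrac{c_0}2b .
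\]
Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stability}]
In each case we apply Lemma \ref{transfer} to a multiple of the operator in
question. We omit the index $t$.

(a) We have $\E\|\Pi_L\xi\|_2^2\le C(\hbar L^{d-1}+\eps^3)\le C\eps L^2$. By
hypercontractivity and translation invariance (see Appendix \ref{appnoise}),
$\E\|\Pi_L\xi\|_4^4\le C(\eps L^2)^2$. Therefore
$\E\,\cE(\Pi_L\xi)\le C\eps L^4=C\eps^{1/3}$, and
\[
 \E\,\cE\big(\Pi_L(\xi+K)\big)\le C\big(\E\,\cE(K)+\eps^{1/3}\big).
\]

(b) Write $\cR(K+sw)=\sum_{i=0}^3r_is^i$. The coefficients are fixed linear
combinations of the values at $s=0,\pm1,2$. So Lemma \ref{noise} gives
$\E|r_i|\le C\eps^{1/4}(\E\,\cE(K)+1)$. Expanding the Wick powers, we get
\begin{align}
 \int w^2\wick{(\xi+K)^2}&=\tfrac23r_2+\int w^2K^2,\nonumber\\
 \int w\,\wick{(\xi+K)^3}&=\int w\,\wick{\eta^3}+r_1+\int wK^3 .\label{cube}
\end{align}
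The term $\int w\,\wick{\eta^3}$ has mean zero, and
\[
 \int w^2K^2+\int|w||K|^3\le C\big(\|K\|_4^2+\|K\|_4^3\big)\le C\cE(K).
\]
Thus both expectations are at most $C(\E\,\cE(K)+\eps^{1/4})$ in absolute value.

(c) We use \eqref{cube} again. Since $\|K-\Pi_LK\|_2\le L^{-1}\|K\|_{H^1}$,
\[
 \|K^3-(\Pi_LK+\Pi_L\xi)^3\|_1
 \le C\big(L^{-1}\|K\|_{H^1}+\|\Pi_L\xi\|_2\big)\big(\|K\|_4^2+\|\Pi_L\xi\|_4^2\big).
\]
By the Cauchy--Schwarz inequality and the moments found in (a), the expectation
of this is at most $C(L^{-1}+\eps^{1/2}L)(\E\,\cE(K)+1)$. Both $\eps^{1/2}L$ and
$\eps^{1/4}$ are at most $L^{-1}$. Hence
\[
 \Big|\E\int w\Big(\wick{(\xi+K)^3}-\big(\Pi_L(\xi+K)\big)^3\Big)\Big|
 \le CL^{-1}\big(\E\,\cE(K)+1\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theo} (b)}

Let $w=\Pi_\kappa u_0$, $w'=\Pi_\kappa\dot u_0$, and define the unitary operator
$(\mathcal T\chi)(\phi)=e^{i\langle w',\phi\rangle/\hbar}\chi(\phi-w)$. Then
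$\Psi_0=\mathcal T\Omega$, $\mathcal T^*\phi\mathcal T=\phi+w$ and
$\mathcal T^*p\mathcal T=p+w'$. Put
\[
 P=H-E_0+\eps^{1/4}\le\cH,\qquad r=\rho+\eps^{1/4}.
\]
We have $\laa\Omega,P\Omega\raa\le Cr$. This is clear for the ground state. For
$\Omega_0$ it follows from $\laa\Omega_0,H\Omega_0\raa=0$ and Lemma \ref{fock}. We will
show that $\alpha(0)\le Cr$.

First we claim that the operators $p_j=\langle e_j,p\rangle$ satisfy
\begin{equation}\label{momentum}
 \sum_{j=1}^n\|p_j\Omega\|^2\le C\hbar\kappa^4\le Cr .
\end{equation}
For $\Omega_0$ the sum equals $\frac\hbar2\sum_j\omega_j$. For the ground state, take
$(u,u')=(0,0)$ in the definition of $z_j$. Then
$(H-E_0)z_j\Omega=-i\hbar p_j\Omega$ for $j\le n$. By \eqref{ims} with $a=E_0$,
\begin{align*}
 \sum_{j=1}^n\frac\hbar{\omega_j}\|p_j\Omega\|^2
 &=\sum_{j=1}^n|\laa(H-E_0)z_j\Omega,z_{n+j}\Omega\raa|\\
 &\le\frac12\sum_{j=1}^{2n}\laa z_j\Omega,(H-E_0)z_j\Omega\raa
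 =\frac12\laa\Omega,J\Omega\raa\le C\hbar^2\kappa^3 .
\end{align*}
As $\omega_j\le C\kappa$, this proves \eqref{momentum}. Together with Lemma
\ref{stability} (a) it gives, for $(u,u')=(u_0,\dot u_0)$,
\[
 \laa\Psi_0,q\Psi_0\raa\le\laa\Psi_0,A\Psi_0\raa
 =\laa\Omega,\|\phi_\kappa\|_2^2\,\Omega\raa
 +\sum_{j=1}^n\omega_j^{-2}\|p_j\Omega\|^2\le Cr .
\]

Next we estimate the variance, with
\[
 \theta=1+\tfrac12\|w'\|_2^2+\tfrac12\|w\|_{H^1}^2+\tfrac\lambda4\|w\|_4^4\le C .
\]
Expanding the Hamiltonian, we obtain
\begin{equation}\label{shift}
 \mathcal T^*(\cH-\theta)\mathcal T=H-E_0+\langle w',p\rangle+\langle h,\phi\rangle+S,
\end{equation}
where $h=\omega^2w+\lambda w^3$ and
$S=\lambda\int(\frac32w^2\wick{\phi^2}+w\,\wick{\phi^3})$. Lemma \ref{stability} (b) gives
$\pm S\le CP$. The function $h$ has degree at most $3\kappa\le L$, and
$\|h\|_{H^{-1}}\le C$. Hence $\langle h,\phi\rangle^2\le C\|\phi_L\|_{H^1}^2\le CP$.
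Finally, conjugating $H\ge E_0$ with $e^{\pm i\langle w',\phi\rangle/\hbar}$ shows that
$\pm\langle w',p\rangle\le H-E_0+\frac12\|w'\|_2^2$.

These bounds have two consequences. First, \eqref{shift} with $(-w,-w')$ in place of
$(w,w')$ gives $\mathcal T\cH\mathcal T^*\le C\cH$. Second, by \eqref{momentum} and
$\laa\Omega,P\Omega\raa\le Cr$, every $\chi\in\mathcal S(X)$ satisfies
\[
 |\laa\chi,\mathcal T^*(\cH-\theta)\mathcal T\Omega\raa|
 \le Cr^{1/2}\|\cH^{1/2}\chi\|\le Cr^{1/2}\|\cH^{1/2}\mathcal T\chi\| .
\]
By duality, $\Var_\theta(\Psi_0)\le Cr$. Thus $\alpha(0)\le Cr\to0$. This proves (A3),
and (A4) follows from Lemma \ref{equiv} (a) because $\kappa\to\infty$.

Since $\eps^{1/4}\le\kappa^{-1}$, Lemma \ref{gronwall} gives
$\alpha(t)\le Ce^{C|t|}(\kappa^{-1}+\rho)$, and Lemma \ref{equiv} (a) turns this into
\eqref{rate1}. For \eqref{rate2} we write $\Psi_t=\Phi_t+q\Psi_t$ and use
$\|\phi_\kappa-\Pi_\kappa u_t\|_2^2\le C\cH$ on the second summand. By Lemma
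\ref{variance},
\[
 \int_X\|\phi_\kappa-\Pi_\kappa u_t\|_2^2\,|\Psi_t|^2\,d\phi
 \le2D+C\|\cH^{1/2}q\Psi_t\|^2\le C\big(\alpha(t)+\kappa^{-1}\big).
\]
As $\|u_t-\Pi_\kappa u_t\|_2\le C\kappa^{-1}$, the proof is complete. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{noise}}\label{appnoise}

We fix $T$ and $t\in[0,T]$ and write $\eta=\eta_t$, $\Theta=\Theta_t$, $\xi=\xi_t$. The
Fourier coefficients of the process $\eta_s$ satisfy
\begin{equation}\label{cov}
 \E\,\hat\eta_s(k)\overline{\hat\eta_{s'}(k')}
 =\delta_{k,k'}\frac\hbar{2\omega_k}e^{-|s-s'|\omega_k}\qquad(|k|_\infty\le\Lambda).
\end{equation}
We use two standard facts about Wiener chaoses \cite{janson}.

The first is hypercontractivity: on chaoses of bounded order, all finite moments
are controlled by the second. The fields built below from $\eta$ and $\Theta$ are
translation invariant in law. So $\E|G(x)|^2=\E\|G\|_2^2$ for each such field $G$, and
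$\E|G(x)|^a\le C_a(\E\|G\|_2^2)^{a/2}$ for $2\le a<\infty$.

The second is the product formula. Let $\diamond$ denote the Wick product, and let
$\partial G(x)$ be the contraction of $G(x)$ with $\eta(x)$. This is the derivation which
sends a centered Gaussian variable $\zeta$ to $\E[\zeta\,\eta(x)]$. Then
\begin{equation}\label{product}
 \eta\,G=\eta\diamond G+\partial G,\qquad
 \wick{\eta^2}\,G=\wick{\eta^2}\diamond G+2\,\eta\diamond\partial G+\partial^2G .
\end{equation}

\emph{Step 1: the field $\Theta$ and its contractions.} For $\mathbf k=(k_1,\dots,k_N)$
with $|k_i|_\infty\le\Lambda$, write
$\hat\eta_s(\mathbf k)=\hat\eta_s(k_1)\diamond\dots\diamond\hat\eta_s(k_N)$ and
$k=k_1+\dots+k_N$. Suppose that
\[
 G(x)=\sum_{\mathbf k}e^{ik\cdot x}\int\hat\eta_s(\mathbf k)\,\mu_{\mathbf k}(ds),
\]
where $\mu_{\mathbf k}$ is a deterministic measure of total variation at most
$a(\mathbf k)$. Wick's theorem, \eqref{cov} and the Cauchy--Schwarz inequality give
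\begin{equation}\label{kernel}
 \E\|G\|_{H^\nu}^2\le N!\,\hbar^N\sum_{\mathbf k}
 \frac{a(\mathbf k)^2\,\omega_k^{2\nu}}{\omega_{k_1}\cdots\omega_{k_N}} .
\end{equation}

Let $N=3$ and $\Sigma=\omega_k+\omega_{k_1}+\omega_{k_2}+\omega_{k_3}$. For $s\le s'$,
conditioning $\hat\eta_{s'}(\mathbf k)$ on $\mathcal F_s$ gives
$e^{-(s'-s)(\Sigma-\omega_k)}\hat\eta_s(\mathbf k)$. Therefore
\begin{equation}\label{Y}
 Y_s(x)=\sum_{\mathbf k:\,|k|_\infty\le\Lambda}e^{ik\cdot x}y_s(\mathbf k)\hat\eta_s(\mathbf k),
 \qquad
 0\le y_s(\mathbf k)=\int_{\max(s,0)}^Te^{-(s'-s)\Sigma}\,ds'\le\frac{e^{\min(s,0)}}\Sigma .
\end{equation}
So $\Theta$ has the above form, with $a(\mathbf k)=\lambda/(\omega_k\Sigma)$ for
$|k|_\infty\le\Lambda$ and $a(\mathbf k)=0$ otherwise. In the sums below, $k$ and all $k_i$
are restricted to this cube. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
 \sum_{k_i}\frac1{\omega_{k_i}\omega_k}\le\sigma
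 \qquad\text{when the other two variables are fixed.}
\end{equation}
Using $\Sigma^2\ge\omega_{k_1}\omega_{k_2}$ in \eqref{kernel} and summing first over $k_3$,
we get $\E\|\Theta\|_2^2\le C\hbar^3\sigma^3=C\eps^3$.

A contraction replaces $\hat\eta_s(k_1)e^{ik_1\cdot x}$ by a number in
$[0,\hbar/\omega_{k_1}]$. Thus $\partial\Theta$ and $\partial^2\Theta$ also have the above form,
with $N=2$ and $N=1$, and with
\begin{align*}
 a(k_2,k_3)&\le C\hbar\sum_{k_1}\frac1{\omega_{k_1}\omega_k\Sigma}
 \le\frac{C\eps}{\sqrt{\omega_{k_2}\omega_{k_3}}},\\
 a(k_3)&\le C\hbar^2\sum_{k_1,k_2}\frac1{\omega_{k_1}\omega_{k_2}\omega_k\Sigma}\le C\eps^2 .
\end{align*}
Here we used \eqref{cs}, with $\Sigma\ge\sqrt{\omega_{k_2}\omega_{k_3}}$ in the first line and
$\Sigma\ge\omega_{k_1}$ in the second. By \eqref{kernel},
\begin{equation}\label{theta}
 \E\|\Theta\|_2^2\le C\eps^3,\qquad \E\|\partial\Theta\|_2^2\le C\eps^4,\qquad
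 \E\|\partial^2\Theta\|_{H^{-1}}^2\le C\eps^5 .
\end{equation}

\emph{Step 2: products with $\eta$.} Let $G$ be one of $1$, $\Theta$, $\Theta^2$,
$\partial\Theta$, and let $F$ be $\eta$ or $\wick{\eta^2}$. The chaos kernels of $\hat F(k)$
are orthogonal for different $k$, and the kernel of a Wick product is the
symmetrized tensor product of the kernels. Decomposing $G$ into its finitely many
chaoses, we obtain
\[
 \E\big|\widehat{F\diamond G}(k)\big|^2
 \le C\sum_{k'}\E|\hat F(k-k')|^2\,\E|\hat G(k')|^2 .
\]
Now $\E|\hat F(k)|^2$ is at most $\hbar$ for $F=\eta$. For $F=\wick{\eta^2}$ it is at most
$\hbar^2\sum_{k'}(\omega_{k'}\omega_{k-k'})^{-1}\le\hbar^2\sigma$. The field $F\diamond G$ has
degree at most $4\Lambda$, and $\sum_{|k|_\infty\le4\Lambda}\omega_k^{-2}\le C\sigma$. Hence
\begin{equation}\label{wickbound}
 \E\|\eta\diamond G\|_{H^{-1}}^2\le C\eps\,\E\|G\|_2^2,\qquad
 \E\|\wick{\eta^2}\diamond G\|_{H^{-1}}^2\le C\eps^2\,\E\|G\|_2^2 .
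\end{equation}
By \eqref{product},
\begin{align*}
 \wick{\xi^2}&=\wick{\eta^2}+2\big(\eta\diamond\Theta+\partial\Theta\big)+\Theta^2,\\
 \wick{\xi^3}-\wick{\eta^3}
 &=3\big(\wick{\eta^2}\diamond\Theta+2\,\eta\diamond\partial\Theta+\partial^2\Theta\big)
 +3\big(\eta\diamond\Theta^2+2\,\Theta\,\partial\Theta\big)+\Theta^3 .
\end{align*}
Combining \eqref{theta}, \eqref{wickbound} and hypercontractivity, we arrive at
\begin{equation}\label{xi}
 \E\|\wick{\xi^2}\|_{H^{-1}}^2\le C\eps^2,\qquad
 \E\|\wick{\xi^3}-\wick{\eta^3}\|_{H^{-1}}^2\le C\eps^5 .
\end{equation}

\emph{Step 3: the estimate of $\cR_t(K)$.} For a function $F$ on $\mathbb T^d$ put
$m[F]=|\omega^{-2}F|+|\nabla\omega^{-2}F|$. Then $\|m[F]\|_2^2\le2\|F\|_{H^{-1}}^2$, and
integration by parts gives $|\int FG|\le\int m[F]\,(|G|+|\nabla G|)$. Write
$\bar\cE=\E\,\cE(K)$. By \eqref{theta}, \eqref{xi}, hypercontractivity and H\"older's
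inequality,
\begin{align*}
 \E\Big|\int\big(\wick{\xi^3}-\wick{\eta^3}\big)K\Big|&\le C\eps^{5/2}\bar\cE^{1/2},\\
 \E\Big|\int\wick{\xi^2}K^2\Big|
 &\le C\,\E\big[\|m[\wick{\xi^2}]\|_4\|K\|_4\|K\|_{H^1}\big]\le C\eps\,\bar\cE^{3/4},\\
 \E\Big|\int\Theta K^3\Big|&\le C\eps^{3/2}\bar\cE^{3/4}.
\end{align*}
It remains to bound $\int\eta K^3$. Let $m=m[\eta]$ and $\delta=\eps^{1/4}$. We split the
torus according to whether $m\le\delta$. On the set where $m>\delta$ we use Bernstein's
inequality $\|\nabla K\|_4\le C\Lambda\|K\|_4$. This gives
\begin{equation}\label{critical}
 \Big|\int\eta K^3\Big|\le C\delta\,\|K\|_4^2\|K\|_{H^1}
 +C\Lambda\,\|m\mathbf 1_{m>\delta}\|_4\|K\|_4^3 .
\end{equation}
The variables $\omega^{-2}\eta(x)$ and $\partial_{x_i}\omega^{-2}\eta(x)$ are centered Gaussians
with variance at most
\[
 \hbar\sum_{|k|_\infty\le\Lambda}\omega_k^{-3}\le\frac{C\eps}{\log\Lambda}.
\]
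Indeed, the sum is bounded for $d=2$, and is at most $C\log\Lambda\le C\Lambda/\log\Lambda$ for
$d=3$. The Gaussian tail bound now yields, with some $c>0$ and for small $\eps$,
\[
 \E\|m\mathbf 1_{m>\delta}\|_4^4\le C\eps^2\Lambda^{-c/\sqrt\eps}\le C\eps^2\Lambda^{-4}.
\]
So the expectation of \eqref{critical} is at most
$C\eps^{1/4}\bar\cE+C\eps^{1/2}\bar\cE^{3/4}$. Adding the four contributions proves the
bound on $\cR_t(K)$. The same estimates apply with $\Theta$ replaced by $0$. \qed

\subsection{Energy of the Fock vacuum}

\begin{lemma}\label{fock}
$E_0\ge-C\big(\hbar^3\Lambda^{3d-5}+\eps^{1/4}\big)$.
\end{lemma}

\begin{proof}
Let $v$ have finite cost in \eqref{control} with $G=V$. We expand $V(\eta_t+Z_t^v)$
around $\eta_t$, and use $\E V(\eta_t)=0$, \eqref{duality}, and
$\lambda\langle Y,v\rangle\ge-\frac14\|v\|_2^2-\lambda^2\|Y\|_2^2$. By \eqref{young} and the last
statement of Lemma \ref{noise}, we obtain for small $\eps$
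\[
 \mathcal C_T(V,v)\ge-\lambda^2\,\E\int_{-\infty}^T\|Y_s\|_2^2\,ds-C\eps^{1/4}T .
\]
By \eqref{kernel}, \eqref{Y} and
$\Sigma^2\ge(\omega_{k_1}\omega_{k_2}\omega_{k_3})^{2/3}$,
\[
 \E\int_{-\infty}^T\|Y_s\|_2^2\,ds
 \le C(T+1)\hbar^3\Big(\sum_{|k|_\infty\le\Lambda}\omega_k^{-5/3}\Big)^3
 \le C(T+1)\hbar^3\Lambda^{3d-5}.
\]
The claim follows from \eqref{control}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adc} M. Aizenman and H. Duminil-Copin, \emph{Marginal triviality of the
scaling limits of critical 4D Ising and $\phi^4_4$ models}, Ann. of Math. 194,
163--235 (2021).

\bibitem{af} Z. Ammari and M. Falconi, \emph{Bohr's correspondence principle for the
renormalized Nelson model}, SIAM J. Math. Anal. 49, 5031--5095 (2017).

\bibitem{amz} Z. Ammari, J. Malartre and M. Zerzeri, \emph{Higher-order approximation
of coherent state dynamics in self-interacting quantum field theories},
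arXiv:2603.06026 (2026).

\bibitem{an} Z. Ammari and F. Nier, \emph{Mean field limit for bosons and infinite
dimensional phase-space analysis}, Ann. Henri Poincar\'e 9, 1503--1574 (2008).

\bibitem{az} Z. Ammari and M. Zerzeri, \emph{On the classical limit of
self-interacting quantum field Hamiltonians with cutoffs}, Hokkaido Math. J. 43,
385--425 (2014).

\bibitem{bg} N. Barashkov and M. Gubinelli, \emph{A variational method for
$\Phi^4_3$}, Duke Math. J. 169, 3339--3415 (2020).

\bibitem{bd} M. Bou\'e and P. Dupuis, \emph{A variational representation for certain
functionals of Brownian motion}, Ann. Probab. 26, 1641--1659 (1998).

\bibitem{donald} M. Donald, \emph{The classical field limit of $P(\phi)_2$ quantum
field theory}, Comm. Math. Phys. 79, 153--165 (1981).

\bibitem{fl} M. Falconi and N. Leopold, \emph{Derivation of the Maxwell--Schr\"odinger
equations: a note on the infrared sector of the radiation field},
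arXiv:2203.16368 (2022).

\bibitem{gj} J. Glimm and A. Jaffe, \emph{Positivity of the $\phi^4_3$ Hamiltonian},
Fortschr. Phys. 21, 327--376 (1973).

\bibitem{hepp} K. Hepp, \emph{The classical limit for quantum mechanical correlation
functions}, Comm. Math. Phys. 35, 265--277 (1974).

\bibitem{janson} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University
Press (1997).

\bibitem{jp} M. Jeblick and P. Pickl, \emph{Derivation of the time dependent two
dimensional focusing NLS equation}, J. Stat. Phys. 172, 1398--1426 (2018).

\bibitem{jl} L. Jougla and N. Leopold, \emph{Classical limit of the Pauli--Fierz
dynamics}, arXiv:2605.00228 (2026).

\bibitem{km} T. Klose and A. Mayorcas, \emph{Large deviations of the $\Phi^4_3$ measure
via stochastic quantisation}, preprint (2024).

\bibitem{lp} N. Leopold and P. Pickl, \emph{Derivation of the Maxwell--Schr\"odinger
equations from the Pauli--Fierz Hamiltonian}, SIAM J. Math. Anal. 52, 4900--4936
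(2020).

\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}, Dunod, Paris (1969).

\bibitem{pickl} P. Pickl, \emph{A simple derivation of mean field limits for quantum
systems}, Lett. Math. Phys. 97, 151--164 (2011).

\bibitem{segal} I. Segal, \emph{Non-linear semi-groups}, Ann. of Math. 78, 339--364
(1963).

\bibitem{ustunel} A. S. \"Ust\"unel, \emph{Variational calculation of Laplace transforms
via entropy on Wiener space and applications}, J. Funct. Anal. 267, 3058--3083
(2014).

\end{thebibliography}
\end{document}
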